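\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\def\o{\omega}
\def\e{\varepsilon}
\def\na{\nabla}
\def\p{\partial}
\def\bp{\bar\partial}
\def\Tr{{\rm Tr}}
\def\rk{{\rm rk}\,}
\def\Gr{{\rm Gr}}
\def\Re{{\rm Re}}
\def\Im{{\rm Im}}
\def\cA{{\cal A}}
\def\cD{{\cal D}}
\def\cE{{\cal E}}
\def\cZ{{\cal Z}}
\def\proof{\noindent{\it Proof:} }

\begin{document}

\begin{center}
{\Large\bf THE DEFORMED HERMITIAN-YANG-MILLS FLOW\\[3pt]
AND THE HARDER-NARASIMHAN FILTRATION\footnote{Key words: deformed Hermitian-Yang-Mills equation, $Z$-critical connections, almost Hermitian-Einstein metrics, large volume, Gieseker and Bridgeland stability, exponential convergence.}}
\end{center}
\begin{center}
Claude\\
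Autonomous unpublished manuscript
\end{center}

\begin{abstract}
{\small At large volume, the deformed Hermitian-Yang-Mills flow is shown to exist for all time, from an arbitrary initial metric, on every holomorphic vector bundle whose Harder-Narasimhan-Seshadri graded sheaf is locally free. It converges modulo gauge to a direct sum of solutions, one on each stable factor of the bundle for the stability condition defined by the phase. This is the mirror of the Thomas-Yau-Joyce picture in this regime, in all ranks and dimensions. The theorem also covers all $Z$-critical equations and Leung's equation, whose flow converges to the Gieseker graded bundle. These flows are fully nonlinear systems, with no concavity and no maximum principle available.}
\end{abstract}

\section{Introduction}

The deformed Hermitian-Yang-Mills (dHYM) equation describes supersymmetric B-branes. It was derived for line bundles in \cite{MMMS} and in \cite{LYZ}, where it appears as the mirror of the special Lagrangian equation. Its higher rank form is due to Collins and Yau \cite{CY}. Let $(X,\o)$ be a compact connected K\"ahler manifold of dimension $n$, and $E\to X$ a holomorphic vector bundle of rank $r$. For a Hermitian metric $H$ on $E$, let $\Theta=\frac{i}{2\pi}F_H$ be the normalized curvature of the Chern connection. For a scale $k>0$, set
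\begin{equation}\label{Z}
\cZ_k(H)=\frac{(\o\otimes I+ik^{-1}\Theta)^n}{\o^n},
\qquad
\theta_k(E)=\arg\int_X\Tr\,\cZ_k(H)\,\o^n .
\end{equation}
The phase $\theta=\theta_k(E)$ is topological. The dHYM equation for the K\"ahler form $k\o$ is
\begin{equation}\label{dHYM}
\Im\big(e^{-i\theta}\cZ_k(H)\big)=0,\qquad \Re\big(e^{-i\theta}\cZ_k(H)\big)>0,
\end{equation}
where real and imaginary parts are taken with respect to $H$.

Thomas-Yau \cite{TY} and Joyce \cite{Jo} conjectured that the mean curvature flow decomposes a Lagrangian into special Lagrangians of decreasing phases, and that this decomposition is a Harder-Narasimhan filtration. The mirror problem, which also underlies the program in \cite{HKKP}, is to show that a parabolic form of (\ref{dHYM}) exists for all time and decomposes a bundle into solutions of (\ref{dHYM}) in the same way. For $k=\infty$ the equation is the Hermitian-Yang-Mills equation. The problem is then the conjecture of Atiyah-Bott and Bando-Siu, proved in \cite{DW,J,Si}. For finite $k$ and $r>1$, we know of no earlier theorem giving even long time existence on a general bundle.

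We consider the flow
\begin{equation}\label{flow}
H^{-1}\p_tH=-\sigma,\qquad D\sigma+\sigma D=2N,
\end{equation}
where
\begin{equation}\label{NDdHYM}
N=k\,\Im\big(e^{-i\theta}\cZ_k(H)\big),\qquad D=\Re\big(e^{-i\theta}\cZ_k(H)\big).
\end{equation}
When $D>0$, the second equation in (\ref{flow}) has a unique solution $\sigma$, which is self-adjoint. For $r=1$, this is Takahashi's tangent Lagrangian phase flow \cite{T}.

Our hypothesis on $E$ is that its Harder-Narasimhan-Seshadri graded sheaf is locally free:

\medskip
\noindent{\bf (S)} {\it $E$ has a filtration by holomorphic subbundles whose successive quotients $G_1,\dots,G_m$ are slope stable, with non-increasing slopes.}
\medskip

\noindent For semistable bundles, this is the condition called sufficient smoothness in \cite{L,DMS}. For large $k$, the phases $\theta_k$ refine the slope Harder-Narasimhan filtration of $E$. They define a Harder-Narasimhan filtration $0=F_0\subset\cdots\subset F_l=E$ and a direct sum $\Gr_k(E)$ of stable factors (see \S\ref{stability}).

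\begin{theorem}\label{main1}
Let $E$ satisfy {\rm(S)}, and let $H_0$ be any Hermitian metric on $E$. There exists $k_0$ such that, for all $k\geq k_0$, the flow (\ref{flow}, \ref{NDdHYM}) with $H(0)=H_0$ exists for all time. The Chern connections of $H(t)$ converge smoothly, modulo unitary gauge transformations, to a connection on $\Gr_k(E)$ which solves the dHYM equation on each stable factor $T$, with phase $\theta_k(T)$. The metrics $H(t)$ themselves converge if and only if $E$ is polystable for $\theta_k$. In that case they converge exponentially fast to a solution of (\ref{dHYM}).
\end{theorem}

The proof uses only the general form of $N$ and $D$. Let $K=n\,\Theta\wedge\o^{n-1}/\o^n-\kappa I$, where the constant $\kappa$ is fixed by requiring that $\Tr\, K$ have average zero on $E$. For small $\e>0$, let $\alpha_j,\beta_j$, $0\leq j\leq n$, be closed real $(n-j,n-j)$-forms. They may depend on $\e$, but are assumed to be bounded in $C^\infty$ uniformly in $\e$. Set
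\begin{equation}\label{ND}
N=K+\e\sum_{j=0}^n\frac{\alpha_j\wedge\Theta^j}{\o^n},\qquad
D=I+\e\sum_{j=0}^n\frac{\beta_j\wedge\Theta^j}{\o^n}.
\end{equation}
These formulas make sense on any Hermitian holomorphic bundle $V$, and the number
\begin{equation}
\mu_\e(V)=\int_X\Tr\, N\,\o^n\Big/\int_X\Tr\, D\,\o^n
\end{equation}
depends only on ${\rm ch}(V)$. We assume the normalization $\mu_\e(E)=0$, and we write $F_a$ and $\Gr_\e(E)$ for the filtration and the graded bundle defined by $\mu_\e$. Theorem \ref{main1} is a special case of the following.

\begin{theorem}\label{main2}
Let $E$ satisfy {\rm(S)}, and let $H_0$ be any Hermitian metric on $E$. There exists $\e_0>0$ such that, for $0<\e\leq\e_0$, the flow (\ref{flow}, \ref{ND}) with $H(0)=H_0$ has the following properties.

{\rm(a)} It exists for all time, and $|\na^q\Theta|\leq C_q$ for all $q\geq0$, with $C_q$ independent of $t$ and $\e$.

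{\rm(b)} The Chern connections converge smoothly, modulo unitary gauge transformations, to a connection on $\Gr_\e(E)$ satisfying $N=\mu_\e(T)D$ on each stable factor $T$.

{\rm(c)} For every vector $v\in F_a\setminus F_{a-1}$, we have $\ \lim_{t\to\infty}t^{-1}\log|v|^2_{H(t)}=-\mu_\e(F_a/F_{a-1})$.

{\rm(d)} $H(t)$ converges smoothly if and only if $E$ is $\e$-polystable. The convergence is then exponential, and the limit satisfies $N=0$.

\noindent Conversely, if {\rm(a)} holds for some $H_0$ along a sequence $\e\to0$, then $E$ satisfies {\rm(S)}.
\end{theorem}

Theorem \ref{main2} applies to the $Z$-critical equations of Dervan, McCarthy and Sektnan \cite{DMS}, and to the almost Hermitian-Einstein equation of Leung \cite{L} (see \S\ref{examples}). In two cases, the limit can be described in familiar terms.

\begin{corollary}\label{cor}
Let $[\o]$ be the class of an ample line bundle, let $E$ satisfy {\rm(S)}, and let $k$ be large.

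{\rm(i)} For the flow of Leung's equation, $F_\bullet$ is the Gieseker Harder-Narasimhan filtration. The limit is the direct sum of the Gieseker Jordan-H\"older factors of its quotients.

{\rm(ii)} For the dHYM flow with $n=2$ and $c_1(G_i)\cdot[\o]>0$ for all $i$, $F_\bullet$ is the Harder-Narasimhan filtration of $E$ for the standard Bridgeland stability condition with central charge $-\int_Xe^{-ik\o}{\rm ch}$.
\end{corollary}

For example, let $X={\bf P}^1\times{\bf P}^1$ be polarized by ${\cal O}(1,1)$. On a non-split extension of ${\cal O}(2,2)$ by ${\cal O}(4,0)$, the metrics converge, although there is no Hermitian-Einstein metric. On a non-split extension of ${\cal O}(0,4)$ by ${\cal O}(2,2)$, the flow splits the bundle into two solutions with different phases, although the two slopes are equal. Thus the limit is not in general that of the Hermitian-Yang-Mills flow, and Theorem \ref{main2} does not follow from continuous dependence on $\e$.

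\medskip
Flows for the dHYM equation on line bundles have been studied in \cite{JY,T,FYZ,HJ}, by means of concavity and the maximum principle, or near a given solution. They can develop singularities \cite{CJ}. In higher rank, the work known to us concerns the elliptic equation. Existence at large volume for semistable bundles satisfying (S) was studied by Leung \cite{L} and established for $Z$-critical equations in \cite{DMS}; see also \cite{De}. Necessary conditions are given in \cite{KS}, and equivariant solutions in \cite{CZ}. The existence of a solution in (d) is therefore not our contribution, although the proof here is different. The flows used in \cite{DMS} are finite-dimensional. We refer to \cite{La} for recent work on the asymptotics of moment map flows. What is new here is the global behavior of the parabolic system, on stable and unstable bundles alike. The theorem remains a large volume statement: $k_0$ depends on $H_0$, and we do not describe the singularities which may form when (S) fails.

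\medskip
The difficulty with (\ref{flow}) is that $N$ has degree $n$ in the curvature, and the flow is known to be parabolic only while the higher powers are small. Phong, Picard and Zhang \cite{PPZ} met the same difficulty for the Anomaly flow, which is quadratic in the curvature and not concave. Their idea is to start at a large scale, and to show by a continuity argument that the flow never leaves a region, much smaller than the region of parabolicity, in which the scale dominates the nonlinear terms. We follow this idea. Our region is
\begin{equation}\label{region}
|\Theta|+|\na\Theta|<\Lambda,
\end{equation}
with $\Lambda$ independent of $k$, so that the curvature is $O(k^{-1})$ when measured with $k\o$. In \cite{PPZ} the flow reduces to a scalar equation, and the region is preserved by Moser iteration and the maximum principle. For our system we use instead a monotone energy, together with the rigidity of energy minimizing sequences in a complex gauge orbit. The filtration $F_\bullet$ is then constructed from the growth rates of the flow.

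\medskip
Section \S2 contains the background on the flows and on stability. The energy is studied in \S3, and derivatives of the curvature in \S4. In \S5 we show that the region (\ref{region}) is preserved. In \S6 we prove a stability property of solutions with bounded curvature, and in \S7 we identify the limit.

\section{Polynomial flows on holomorphic bundles}

All integrals of functions are taken with respect to $\o^n/\int_X\o^n$, and $\|\cdot\|$ is the $L^2$ norm. We set $\mu(V)=\int\Tr K/\rk V$. This is the usual slope up to a positive factor and an additive constant. For a holomorphic subbundle $S\subset V$ with orthogonal projection $\Pi$, and for a holomorphic map $f:V\to V'$, the Chern-Weil and Bochner formulas read
\begin{equation}\label{CW}
\int\Tr(\Pi K)=\mu(S)\,\rk S+\frac1{4\pi}\|\na\Pi\|^2,
\qquad
\frac1{2\pi}\|\na f\|^2=\int\langle K'f-fK,f\rangle .
\end{equation}
A sequence of Hermitian holomorphic bundles is called {\it bounded} if the ranks and, for each $q$, the quantities $\sup|\na^q\Theta|$ are bounded. By Uhlenbeck compactness \cite{U}, a bounded sequence has a subsequence which {\it converges}, meaning that the Chern connections converge smoothly after isometric identifications of the bundles.

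\subsection{The three main cases}\label{examples}

In each case $\e=1/k$.

\smallskip
1. {\it The dHYM equation.} We have $\cZ_k=I+i\e(K+\kappa I)+O(\e^2)$ and $\theta=\e\kappa+O(\e^2)$. Hence (\ref{NDdHYM}) is of the form (\ref{ND}), and
\begin{equation}\label{tan}
\mu_\e(V)=k\tan\big(\theta_k(V)-\theta_k(E)\big).
\end{equation}
The equation $N=\mu_\e(V)D$ on $V$ is the dHYM equation with phase $\theta_k(V)$.

\smallskip
2. {\it $Z$-critical equations} \cite{DMS}. Here
$\cZ_k=[\sum_j\rho_jk^j\o^j\wedge u\wedge e^\Theta]^{n,n}/(\rho_nk^n\o^n)$, where $\rho_j\in{\bf C}$, $c=\Im(\rho_{n-1}/\rho_n)>0$, and $u=1+u_1+\cdots$ is a sum of closed real $(j,j)$-forms. After a fixed conformal change of $H$, we may assume that $u_1$ is harmonic. Then $N=\frac{nk}{c}\Im(e^{-i\theta}\cZ_k)$ and $D=\Re(e^{-i\theta}\cZ_k)$ are of the form (\ref{ND}). One may also take $D=I$ in this case and in the previous one, which changes $\mu_\e$ accordingly.

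\smallskip
3. {\it Leung's equation} \cite{L}. Let $[\o]=c_1(L)$, let ${\rm Td}$ be the harmonic Todd form, and set $D=I$ and
\begin{equation}
N=\frac{n!}{k^{n-1}}\bigg(\frac{[e^{\Theta+k\o}\wedge{\rm Td}]^{n,n}}{\o^n}-\frac{\chi(E\otimes L^k)}{r\int_X\o^n}\,I\bigg).
\end{equation}
This is again of the form (\ref{ND}), and $\mu_\e(V)$ is a positive multiple of $\chi(V\otimes L^k)/\rk V-\chi(E\otimes L^k)/r$.

\subsection{Stability}\label{stability}

Assume (S). Let $0=E^0\subset\cdots\subset E^p=E$ be the slope Harder-Narasimhan filtration, with slopes $\mu^1>\cdots>\mu^p$. Let $\cA_i$ be the category of iterated extensions of those $G_j$ which have slope $\mu^i$. Its objects are locally free and slope semistable, and $E^i/E^{i-1}\in\cA_i$.

\begin{lemma}\label{category}
The category $\cA_i$ is closed under kernels, cokernels and extensions. It is abelian of finite length, and its simple objects are the $G_j$ of slope $\mu^i$. Every saturated subsheaf $S$ of slope $\mu^i$ of an object $T\in\cA_i$ belongs to $\cA_i$.
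\end{lemma}

\proof A non-zero map between slope stable reflexive sheaves of equal slope is an isomorphism. The first two statements are a formal consequence of this fact \cite{Ri}. For the last one, $S$ is semistable, so it contains a saturated stable subsheaf $S_1$ of slope $\mu^i$, which is reflexive. Consider the first step of the defining filtration of $T$ which contains $S_1$. Then $S_1$ maps non-trivially, hence isomorphically, to the corresponding quotient $G_j$. Thus $S_1$ and $T/S_1$ lie in $\cA_i$, and we conclude by induction applied to $S/S_1\subset T/S_1$. Q.E.D.

\medskip
For small $\e$, we have $\int\Tr D>0$ on each $G_j$, and $\mu_\e(G_j)=\mu(G_j)+O(\e)$. For $0\neq T\in\cA_i$, the number $\mu_\e(T)$ is a weighted average of the values of $\mu_\e$ on the simple factors of $T$. In particular $\mu_\e(T)=\mu^i+O(\e)$.

\begin{definition}
An object $T\in\cA_i$ is $\e$-stable (resp. $\e$-semistable) if $\mu_\e(S)<\mu_\e(T)$ (resp. $\leq$) for every proper non-zero subobject $S$. It is $\e$-polystable if it is a direct sum of $\e$-stable objects with the same $\mu_\e$.
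\end{definition}

By Lemma \ref{category}, the subobjects are the subbundles of the same slope. Only finitely many Chern characters occur among objects of rank at most $r$. Hence, for large $k$, this is the asymptotic stability of \cite{DMS} with respect to subbundles in cases 1 and 2 above.

Harder-Narasimhan and Jordan-H\"older filtrations for $\mu_\e$ exist in $\cA_i$, with the usual uniqueness properties \cite{Ru}. Refining each $E^i/E^{i-1}$ in this way, we obtain a filtration $0=F_0\subset\cdots\subset F_l=E$ by subbundles. Its quotients are $\e$-semistable, and their $\mu_\e$ are strictly decreasing. We let $\Gr_\e(E)$ be the direct sum of the $\e$-stable Jordan-H\"older factors of these quotients.

\subsection{The Hermitian-Yang-Mills flow}\label{HYM}

For $\e=0$ the flow is $H^{-1}\p_tH=-K$. By \cite{D,UY}, each $G_j$ has a Hermitian-Einstein metric, unique up to scale. Let $A_\infty$ be the direct sum of their Chern connections. We shall use the following known results.

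\medskip
(H1) The flow has a unique smooth solution for all time, from any initial metric \cite{D}.

(H2) Along a subsequence of any sequence $t_j\to\infty$, the connections converge smoothly modulo gauge away from a bubbling set. The limit is the Yang-Mills connection on the double dual of the Harder-Narasimhan-Seshadri graded sheaf \cite{DW,J,Si}. The bubbling set is the locus where that graded sheaf is not locally free \cite{SW}.

\medskip
Thus, under (S), the connections converge to $A_\infty$ smoothly on all of $X$, modulo gauge. Conversely, if the curvature remains bounded, then (S) holds.

\subsection{Starting the flow}

Fix $\Lambda\geq1$. If $|\Theta|\leq\Lambda+1$ and $\e\leq\e(\Lambda)$, then $D\geq\frac12 I$ and
\begin{equation}\label{sigma}
\sigma=K+\e\,p_\e(x,\Theta).
\end{equation}
Here $p_\e$ is a smooth gauge equivariant function, whose derivatives are bounded uniformly in $\e$. The principal symbol of the flow differs from that of the heat equation by $O(\e)$. So the system is strongly parabolic, and has a unique smooth solution for a short time. We shall decrease $\e(\Lambda)$ finitely many times.

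It is convenient to fix the metric $H_0$ and to move the holomorphic structure. Define $g(t)$ by $\p_tg=-\frac12g\,\sigma(H(t))$ and $g(0)=I$. Then $H(t)=H_0(g\,\cdot,g\,\cdot)$. Let $A(t)$ be the $H_0$-unitary connection with $\bp_A=g\bp_Eg^{-1}$. Since $g$ is a holomorphic isometry from $(E,\bp_E,H(t))$ to $(E,\bp_A,H_0)$, we can compute all quantities with $A(t)$, and we do so from now on.

If a complex gauge transformation varies by $\dot gg^{-1}=\frac12u$, with $u$ self-adjoint, then
\begin{equation}\label{variation}
\dot A=\frac12(\p_A-\bp_A)u,\qquad
\dot\Theta=\cD u:=\frac{i}{4\pi}(\bp_A\p_A-\p_A\bp_A)u .
\end{equation}
The flow corresponds to $u=-\sigma$.

\section{Evolution of the energy}

We write $\delta_uN$ and $\delta_uD$ for the variations induced by (\ref{variation}). The next lemma is the integration by parts behind the moment map interpretation in \cite{DMS}.

\begin{lemma}\label{parts}
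For self-adjoint $u$ and $v$,
\begin{equation}
\bigg|\int\Tr(v\,\delta_uN)-\frac1{4\pi}\int\langle\na u,\na v\rangle\bigg|
+\bigg|\int\Tr(v\,\delta_uD)\bigg|\leq C\e\int|\na u||\na v|,
\end{equation}
where $C$ depends only on $\sup|\Theta|$ and the fixed data. Moreover, if $\xi$ is a holomorphic endomorphism, then $\int\Tr(\xi N)$ does not depend on the Hermitian metric.
\end{lemma}

\proof By the K\"ahler identities, $\delta_uK=\frac1{4\pi}\na^*\na u$. The other terms in the variations are $\e$ times sums of terms $w\wedge\Theta^a\wedge\cD u\wedge\Theta^b$, with $w$ closed and of pure type. By the Bianchi identity and Stokes' theorem,
\begin{equation}\label{stokes}
\int_Xw\wedge\Tr(v\,\Theta^a\wedge\bp_A\p_Au\wedge\Theta^b)=-\int_Xw\wedge\Tr(\bp_Av\wedge\Theta^a\wedge\p_Au\wedge\Theta^b),
\end{equation}
and similarly for $\p_A\bp_Au$. This gives the inequality. If instead the holomorphic structure is fixed and the metric varies by $H^{-1}\dot H=u$, then $\dot\Theta=\frac i{2\pi}\bp\p_Hu$. The last statement follows from (\ref{stokes}) with $v=\xi$. Q.E.D.

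\medskip
We define the energy by
\begin{equation}\label{energy}
\cE_\e=\int\Tr(\sigma N)=\int\Tr(\sigma^2D).
\end{equation}
By (\ref{sigma}), $\cE_\e=\|K\|^2+O(\e)$ when $|\Theta|\leq\Lambda$.

\begin{proposition}\label{monotone}
If $\e\leq\e(\Lambda)$, then as long as $|\Theta|\leq\Lambda$ along the flow,
\begin{equation}
\frac{d}{dt}\cE_\e\leq-\frac1{4\pi}\|\na\sigma\|^2 .
\end{equation}
\end{proposition}

\proof Write $\cE_\e=\int\Tr(2\sigma N-\sigma^2D)$. In the time derivative, the terms containing $\dot\sigma$ add up to $\Tr\,\dot\sigma(2N-D\sigma-\sigma D)=0$. Hence, by Lemma \ref{parts},
\[
\frac d{dt}\cE_\e=-2\int\Tr(\sigma\,\delta_\sigma N)+\int\Tr(\sigma^2\,\delta_\sigma D)
\leq-\Big(\frac1{2\pi}-C\e\Big)\|\na\sigma\|^2 .
\]
Here we used $|\na(\sigma^2)|\leq2|\sigma||\na\sigma|\leq C|\na\sigma|$. Q.E.D.

\section{Higher order estimates}

It is important that the smallness condition on $\e$ should not depend on the order of the derivative. This is the reason for including $\na\Theta$ in (\ref{region}).

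\begin{proposition}\label{higher}
Let $\e\leq\e(\Lambda)$, and suppose that $|\Theta|+|\na\Theta|\leq\Lambda$ along the flow on $[0,t_0)$. Then $|\na^q\Theta|\leq C_q$ on $[0,t_0)$ for all $q$, where $C_q$ depends only on $q$, $\Lambda$, $H_0$ and the fixed data. If $t_0<\infty$, the flow extends beyond $t_0$.
\end{proposition}

\proof By (\ref{sigma}), (\ref{variation}), the Bianchi identity and the Weitzenb\"ock formula,
\begin{equation}
\p_t\Theta=-\frac1{4\pi}\na^*\na\Theta+Rm*\Theta+\Theta*\Theta-\e\,\cD p_\e ,
\end{equation}
where $Rm$ is the curvature of $\o$. Since $\p_tA$ is linear in $\na\sigma$, commuting derivatives gives, for $q\geq1$,
\begin{equation}\label{evolq}
\p_t\na^q\Theta=-\frac1{4\pi}\na^*\na\na^q\Theta-\e\na^q\cD p_\e+R_q .
\end{equation}
Here $R_q$ is a sum of products $\na^{i_1}\Theta*\cdots*\na^{i_s}\Theta$ with bounded coefficients and $i_1+\cdots+i_s\leq q$. Set $y_q=\|\na^q\Theta\|^2$ and $Y_q=1+y_0+\cdots+y_q$. We use the interpolation inequalities of \cite[\S12]{Ha}, whose constants do not depend on the connection. Together with H\"older's inequality and $|\Theta|\leq\Lambda$, they give $\|R_q\|\leq C_qY_q^{1/2}$.

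Next, one integration by parts gives
\begin{equation}
\bigg|\int\langle\na^q\cD p_\e,\na^q\Theta\rangle\bigg|\leq C(n)\,\|\na^{q+1}p_\e\|\,y_{q+1}^{1/2}.
\end{equation}
By the chain rule, $\na^{q+1}p_\e=\frac{\p p_\e}{\p\Theta}\na^{q+1}\Theta+R'_q$. The remainder $R_q'$ is a sum of products with bounded coefficients, of total order at most $q+1$, in which each factor has order between $1$ and $q$. As a product of derivatives of $\na\Theta$, each such term has total order at most $q-1$. Since $|\na\Theta|\leq\Lambda$, the same interpolation gives $\|R'_q\|\leq C_qY_q^{1/2}$. Pairing (\ref{evolq}) with $\na^q\Theta$, we obtain
\[
\frac{d}{dt}y_q\leq-\Big(\frac1{2\pi}-C\e\Big)y_{q+1}+C_q\big(Y_q^{1/2}y_{q+1}^{1/2}+Y_q\big),
\]
where $C$ depends on $\Lambda$ but not on $q$. For $\e\leq\e(\Lambda)$, the right-hand side is at most $-\frac1{4\pi}y_{q+1}+C_qY_q$. We also have $y_i\leq C_q\,y_{q+1}^{i/(q+1)}$ for $i\leq q$, because $y_0\leq\Lambda^2$. By Young's inequality,
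\[
\frac d{dt}y_q\leq-y_q+C_q .
\]
So each $y_q$ is bounded. The pointwise bounds follow from the Sobolev and Kato inequalities.

All covariant derivatives of $\sigma$ are now bounded. Integrating $\p_tA=-\frac12(\p_A-\bp_A)\sigma$ and $\p_tg=-\frac12\sigma g$, we see that $A$, $g$ and $g^{-1}$ are bounded in $C^\infty$ on bounded time intervals, uniformly in $\e$. If $t_0<\infty$, then $H(t)$ converges smoothly as $t\to t_0$, and the flow can be restarted. Q.E.D.

\section{Long time existence}

\subsection{Minimizing sequences}

We begin with an elementary consequence of elliptic estimates for holomorphic sections.

\begin{lemma}\label{transfer}
Let $V_j$ converge to $V$, and let $f_j:T\to V_j$ be non-zero holomorphic maps from a fixed bundle. After rescaling the $f_j$ and passing to a subsequence, they converge smoothly to a non-zero holomorphic map $f:T\to V$. If $f$ is injective on every fiber, then so is $f_j$ for large $j$. In that case the projections onto $f_j(T)$ converge smoothly, and $V_j/f_j(T)$ converges to $V/f(T)$.
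\end{lemma}

\proof Normalize $\sup|f_j|=1$. The equation $\bp f_j=0$ then bounds all derivatives of $f_j$, so a subsequence converges smoothly, and $\sup|f|=1$. The other statements follow from the smooth convergence. Q.E.D.

\medskip
Set $e_0=\sum_j\mu(G_j)^2\,\rk G_j=\|K(A_\infty)\|^2$. The next proposition is the case without bubbling of an argument of Daskalopoulos and Wentworth \cite{DW}.

\begin{proposition}\label{rigid}
Let $E$ satisfy {\rm(S)}. Let $H_j$ be metrics on $E$ such that the sequence $(E,H_j)$ is bounded and $\limsup\|K(H_j)\|^2\leq e_0$. Then $(E,H_j)$ converges to $A_\infty$.
\end{proposition}

\proof It suffices to identify the limit $V$ of a convergent subsequence. Let $\Pi^i$ be the $H_j$-orthogonal projection onto $E^i$, and $\Psi_j=\sum_i\mu^i(\Pi^i-\Pi^{i-1})$. By (\ref{CW}),
\begin{equation}
\|K(H_j)\|^2-e_0=\|K(H_j)-\Psi_j\|^2+\frac1{2\pi}\sum_{i<p}(\mu^i-\mu^{i+1})\|\na\Pi^i\|^2 .
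\end{equation}
Hence $K(H_j)-\Psi_j$ and $\na\Psi_j$ tend to $0$ in $L^2$. It follows that $K$ is parallel on $V$, with the same eigenvalues and multiplicities as $K(A_\infty)$.

Apply Lemma \ref{transfer} to the inclusions $G_1\to(E,H_j)$, and give $G_1$ its Hermitian-Einstein metric. Since $K\leq\mu(G_1)$ on $V$, the limit $f:G_1\to V$ is parallel by (\ref{CW}). It is injective because $G_1$ is irreducible. Thus $V$ is the orthogonal sum of $G_1$ and a parallel subbundle $V'$, and the quotient metrics on $E/G_1$ converge to $V'$. The largest eigenvalue of $K$ on $V'$ is $\mu(G_2)$, so we can repeat the argument with $G_2\subset E/G_1$, and so on. We conclude that $V=\oplus_jG_j$ with the connection $A_\infty$. Q.E.D.

\subsection{The preserved region}

Let $A_\e(t)$ denote the flow with parameter $\e$ starting from $H_0$. By \S\ref{HYM}, the constant
\begin{equation}\label{Lambda}
\Lambda=1+\sup_{X\times[0,\infty)}\big(|\Theta|+|\na\Theta|\big)(A_0(t))
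\end{equation}
is finite, the quantity $|\Theta|+|\na\Theta|$ is at most $\Lambda-1$ for $A_\infty$, and $\cE_0(A_0(t))\to e_0$.

\begin{theorem}\label{longtime}
Let $E$ satisfy {\rm(S)}. For all sufficiently small $\e$, the flow exists on $[0,\infty)$ and satisfies $|\Theta|+|\na\Theta|<\Lambda$. Moreover, if $\e_j\to0$ and $t_j\to\infty$, then $A_{\e_j}(t_j)$ converges to $A_\infty$ modulo gauge.
\end{theorem}

\proof For $\e\leq\e(\Lambda)$, let $[0,T_\e)$ be the maximal interval on which the flow exists and $|\Theta|+|\na\Theta|<\Lambda$. If $T_\e<\infty$, then by Proposition \ref{higher} the flow extends beyond $T_\e$, and
\begin{equation}\label{exit}
\sup_X\big(|\Theta|+|\na\Theta|\big)=\Lambda\quad{\rm at}\ t=T_\e .
\end{equation}
Let $\e_j\to0$. On bounded subintervals of $[0,T_{\e_j}]$, the flows are bounded in $C^\infty$ in space and time, uniformly in $j$. Every limit solves the flow with $\e=0$ and initial metric $H_0$, so it is $A_0(t)$ by (H1). If $T_{\e_j}\to T_*<\infty$ along a subsequence, then $A_{\e_j}(T_{\e_j})\to A_0(T_*)$, which contradicts (\ref{Lambda}) and (\ref{exit}). Thus $T_{\e_j}\to\infty$, and $A_{\e_j}(t)\to A_0(t)$ for each fixed $t$.

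Now let $t_j\to\infty$ be finite times with $t_j\leq T_{\e_j}$. By Proposition \ref{monotone}, for each fixed $t$,
\[
\limsup_j\|K(A_{\e_j}(t_j))\|^2=\limsup_j\cE_{\e_j}(t_j)\leq\lim_j\cE_{\e_j}(t)=\cE_0(t).
\]
Letting $t\to\infty$, the left-hand side is at most $e_0$. By Propositions \ref{higher} and \ref{rigid}, $A_{\e_j}(t_j)$ converges to $A_\infty$ modulo gauge.

If the $T_{\e_j}$ were finite, we could take $t_j=T_{\e_j}$. This would contradict (\ref{exit}), since $A_\infty$ satisfies the bound $\Lambda-1$. Hence $T_\e=\infty$ for all small $\e$. Q.E.D.

\medskip
Together with Proposition \ref{higher}, this proves Theorem \ref{main2}(a). For the converse statement in Theorem \ref{main2}, suppose that (a) holds along a sequence $\e_j\to0$. As in the proof above, $A_{\e_j}(t)\to A_0(t)$ for each $t$. So $A_0(t)$ has bounded curvature, and (S) follows from (H2).

\section{Stability of solutions with bounded curvature}

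To compare $\mu_\e$ on a bundle and on a subbundle, we need a pointwise bound for the second fundamental form, because its higher powers appear in the curvature of the subbundle. The bound must be uniform over all subobjects.

\begin{lemma}\label{images}
Let $V_j$ be a bounded sequence with $K\to\mu^iI$ uniformly. Let $T_j\in\cA_i$ have bounded rank, and let $f_j:T_j\to V_j$ be holomorphic. Then, for large $j$, the image $S_j$ of $f_j$ is a subbundle of $V_j$ which belongs to $\cA_i$. Its orthogonal projection $\Pi_j$ satisfies $\sup|\na\Pi_j|\to0$.
\end{lemma}

\proof It suffices to prove this along a subsequence of any given subsequence. We argue by induction on the length of $T_j$, the case of length $0$ being trivial. We may assume that $V_j$ converges to a bundle $V$ with $K=\mu^iI$, and that all the $T_j$ contain the same simple object $G$.

If $f_j$ vanishes on $G$ for infinitely many $j$, we replace $T_j$ by $T_j/G$. Otherwise, we apply Lemma \ref{transfer} to $f_j|_G$. The limit is parallel by (\ref{CW}), hence injective. So $f_j(G)$ is a subbundle isomorphic to $G$, and its second fundamental form tends to $0$. The quotients $V'_j=V_j/f_j(G)$ converge to a parallel summand of $V$, so they satisfy the hypotheses of the lemma. By induction, the conclusion holds for the image $S_j'$ of $T_j/G\to V_j'$. The sheaf $S_j$ is the preimage of $S_j'$ in $V_j$. It is therefore a subbundle, and an extension of $S_j'$ by $G$. Its projection is the sum of the projections onto $f_j(G)$ and $S_j'$, and the connection of $V_j$ differs from that of $f_j(G)\oplus V_j'$ by a term tending to $0$. Q.E.D.

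\medskip
Let $C_q$ be the constants in Theorem \ref{main2}(a). We call a Hermitian holomorphic bundle {\it controlled} if it has rank at most $2r$ and $|\na^q\Theta|\leq2C_q$ for all $q$. The inequality (\ref{subineq}) below is a uniform version of one in \cite{L,DMS}.

\begin{proposition}\label{stable}
There exists $\eta>0$ such that the following holds for all small $\e$. Let $V$ be controlled and satisfy $N=\lambda D$, where $\lambda$ is a constant with $|\lambda-\mu^i|\leq\eta$. Let $T\in\cA_i$ be $\e$-stable, of rank at most $r$, with $\mu_\e(T)\geq\lambda$. Then any non-zero holomorphic map $f:T\to V$ is an isomorphism onto a parallel subbundle, and $\mu_\e(T)=\lambda$.
\end{proposition}

\proof On $V$ we have $K=\lambda I+O(\e)$. By Lemma \ref{images}, if $\eta$ and $\e$ are small enough, then $S=f(T)$ is a subbundle in $\cA_i$ whose projection satisfies $|\na\Pi|\leq1$.

Let $A$ be the connection of $V$. For $0<s\leq1$, let $A_s$ be obtained from $A$ by the complex gauge transformation $s\Pi+(I-\Pi)$. This multiplies the second fundamental form of $S$ by $s$. Hence $A_s$ extends to $s=0$, where it is the direct sum of the Chern connections of $S$ and $V/S$, and $\na^{A_s}\Pi=s\na\Pi$. The off-diagonal blocks of $\Theta(A_s)$ are $s$ times those of $\Theta(A)$. The diagonal blocks differ from those of $\Theta(A)$ by $O(|\na\Pi|^2)$. So $|\Theta(A_s)|$ is bounded by a constant independent of $\e$, $s$, $V$ and $f$.

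Set $w(s)=\int\Tr\big(\Pi\,(N-\lambda D)(A_s)\big)$. The variation of $A_s$ is given by (\ref{variation}) with $u=2\Pi/s$. By Lemma \ref{parts},
\[
w'(s)\geq\frac2s\Big(\frac1{4\pi}-C\e\Big)s^2\|\na\Pi\|^2\geq\frac s{4\pi}\|\na\Pi\|^2 .
\]
Since $w(1)=0$, we obtain
\begin{equation}\label{subineq}
\big(\mu_\e(S)-\lambda\big)\int\Tr\,D(\Theta_S)=w(0)\leq-\frac1{8\pi}\|\na\Pi\|^2 .
\end{equation}
On the other hand, $S$ is a quotient of the $\e$-stable object $T$, so $\mu_\e(S)\geq\mu_\e(T)\geq\lambda$. Therefore equality holds throughout. This gives $\na\Pi=0$ and $\mu_\e(T)=\lambda$, and stability forces $T\to S$ to be an isomorphism. Q.E.D.

\section{Convergence of the flow}

We take $\eta$ smaller than half of each gap $\mu^i-\mu^{i+1}$, and we fix a small $\e$. A {\it limit point} is a smooth limit, modulo gauge, of $A(t_j)$ for some sequence $t_j\to\infty$. By Theorem \ref{main2}(a), every such sequence has a subsequence converging to a limit point.

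\subsection{Limit points}

\begin{lemma}\label{limits}
As $t\to\infty$, $\p_t\sigma$ and all $\na^q\sigma$ with $q\geq1$ tend uniformly to $0$. The eigenvalues of $\sigma$ converge uniformly to constants $\lambda_1>\cdots>\lambda_l$, with fixed multiplicities. Every limit point is an orthogonal sum $B=B_1\oplus\cdots\oplus B_l$ of parallel subbundles, with $N=\lambda_aD$ on $B_a$. For each $a$ there is an index $i(a)$ such that
\begin{equation}\label{cluster}
|\lambda_a-\mu^{i(a)}|\leq\eta,\qquad\mu(B_a)=\mu^{i(a)},\qquad
\sum_{i(a)=i}\rk B_a=\rk(E^i/E^{i-1}).
\end{equation}
\end{lemma}

\proof By Proposition \ref{monotone}, $\|\na\sigma\|^2$ is integrable on $[0,\infty)$. Its time derivative is bounded, so it tends to $0$. By interpolation, $\na^q\sigma\to0$ uniformly for $q\geq1$. Then $\p_t\Theta=-\cD\sigma\to0$, and hence $\p_t\sigma\to0$.

Thus $\sigma$ is parallel at any limit point. It then commutes with $\Theta$, hence with $D$, and $N=\sigma D$. Its eigenbundles $B_a$ are parallel, and the corresponding eigenvalues are the numbers $\mu_\e(B_a)$. The classes ${\rm ch}(B_a)$ lie in a lattice, and they are bounded because $|\Theta|\leq\Lambda$. So they belong to a finite set which does not depend on $\e$. In particular, only finitely many spectra occur at limit points. The spectrum of $\sigma(x,t)$ approaches this finite set uniformly in $x$. Since $X\times[t,\infty)$ is connected, it converges to a single element of the set.

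Finally, by Theorem \ref{longtime}, the limit points converge to $A_\infty$ as $\e\to0$. Since $\sigma=K+O(\e)$, the spectrum of $\sigma$ converges to that of $K(A_\infty)$. This gives the first and third statements in (\ref{cluster}). The second follows for small $\e$, because $\mu(B_a)=\lambda_a+O(\e)$ lies in a fixed finite set. Q.E.D.

\subsection{The filtration defined by the flow}

A limit of holomorphic structures isomorphic to $E$ can be more unstable than $E$. To exclude this, we show that the splitting of the limit comes from a holomorphic filtration of $E$ itself. The construction uses an invariant cone, as in the theory of exponential dichotomies \cite{Co}. For large $t$, let $P_a(t)$ be the spectral projection of $\sigma(t)$ for the eigenvalues near $\lambda_1,\dots,\lambda_a$.

\begin{proposition}\label{filtration}
There are holomorphic subbundles $0=W_0\subset W_1\subset\cdots\subset W_l=E$ such that the orthogonal projection onto $g(t)W_a$ differs from $P_a(t)$ by a term which tends to $0$ with all its covariant derivatives.
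\end{proposition}

\proof Fix $a<l$, and write $P=P_a$ and $\gamma=\frac12(\lambda_a-\lambda_{a+1})$. By Lemma \ref{limits}, there is a positive function $\delta(t)$, decreasing to $0$, which bounds $|\p_tP|$, $|\na P|$, and the distance of the eigenvalues of $\sigma$ from their limits. We work at times $t\geq t_0$, with $\delta(t_0)$ small compared to $\gamma$. For $s\geq t$, define the smooth subbundle
\begin{equation}
U_s(t)=g(t)g(s)^{-1}\,{\rm im}\,P(s).
\end{equation}

\smallskip
{\it Step 1: $U_s(t)$ is close to ${\rm im}\,P(t)$.} A vector $v(t)=g(t)v_0$ satisfies $\dot v=-\frac12\sigma v$. Set $v_1=Pv$ and $v_2=v-v_1$. Then
\[
\frac d{dt}|v_1|\leq-\frac{\lambda_a-\delta}2|v_1|+\delta|v|,\qquad
\frac d{dt}|v_2|\geq-\frac{\lambda_{a+1}+\delta}2|v_2|-\delta|v| .
\]
Where it is finite and positive, the ratio $z=|v_2|/|v_1|$ therefore satisfies
\[
\dot z\geq(\gamma-\delta)z-\delta(1+z)^2 .
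\]
At any time in $[t,s]$ at which $z=8\delta(t)/\gamma$, the right-hand side is positive. So if $z(s)=0$, then $z<8\delta(t)/\gamma$ on $[t,s]$. Hence $U_s(t)$ is the graph of a map $\varphi_s(t):{\rm im}\,P(t)\to\ker P(t)$ with
\begin{equation}\label{graph}
|\varphi_s(t)|\leq8\delta(t)/\gamma .
\end{equation}

\smallskip
{\it Step 2: $U_s(t)$ is almost holomorphic when $s\gg t$.} The operator $\bp_{A(t)}$ induces a $(0,1)$-form $b_s(t)$ with values in ${\rm Hom}(U_s(t),E/U_s(t))$. It vanishes if and only if $U_s(t)$ is holomorphic. We have $|b_s(s)|\leq C|\na P(s)|\leq C$. Since $g(t)g(s)^{-1}$ intertwines $\bp_{A(s)}$ and $\bp_{A(t)}$, it also intertwines $b_s(s)$ and $b_s(t)$.

For $v(t)\in U_s(t)$, Step 1 gives $\frac d{dt}\log|v|\leq-\frac12\lambda_a+C\delta$. Next, consider the class of a solution in $E/U_s(t)$, with the quotient norm, and let $w$ be its representative orthogonal to $U_s(t)$. The derivative of its squared norm is $-\langle\sigma w,w\rangle$. By Step 1, the logarithmic derivative of its norm is then at least $-\frac12\lambda_{a+1}-C\delta$. Combining these two inequalities, we get
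\begin{equation}\label{decay}
|b_s(t)|\leq Ce^{-\gamma(s-t)/2}.
\end{equation}

\smallskip
{\it Step 3: passage to the limit.} Let $a_{12}$ and $a_{21}$ be the off-diagonal blocks of $\bp_{A(t)}$ with respect to ${\rm im}\,P\oplus\ker P$. They are components of $\na P$. If we identify $U_s$ with ${\rm im}\,P$ and $E/U_s$ with $\ker P$, then
\begin{equation}\label{riccati}
b_s=\bp\varphi_s+a_{21}-\varphi_sa_{12}\varphi_s .
\end{equation}
By (\ref{graph}), (\ref{decay}) and elliptic estimates for $\bp$, the maps $\varphi_s(t_0)$ are bounded in $W^{1,q}$ for every $q<\infty$. So they converge uniformly along a sequence $s_j\to\infty$, which we take to be the same for all $a$. The limit solves (\ref{riccati}) with left-hand side $0$. It is therefore smooth, and its graph is a holomorphic subbundle for $\bp_{A(t_0)}$. We write this subbundle as $g(t_0)W_a$. The $W_a$ are holomorphic subbundles of $E$, and they are nested because the $U_s$ are.

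For each $t\geq t_0$, the bundle $g(t)W_a=\lim_jU_{s_j}(t)$ is the graph of a map $\varphi(t)$ satisfying (\ref{graph}) and $\bp\varphi=\varphi a_{12}\varphi-a_{21}$. As $t\to\infty$, $\varphi$ tends to $0$ uniformly, and $a_{12}$, $a_{21}$ tend to $0$ with all derivatives. The elliptic estimates are uniform in $t$ by Theorem \ref{main2}(a). Hence $\varphi(t)\to0$ with all derivatives. Q.E.D.

\subsection{Identification of the limit}

Let $B=\oplus_aB_a$ be the limit point along a sequence $t_j$, and set $Q_a=W_a/W_{a-1}$. By Proposition \ref{filtration}, $Q_a$ with the metrics induced by $H(t_j)$ converges to $B_a$. In particular ${\rm ch}(Q_a)={\rm ch}(B_a)$, and $\mu_\e(Q_a)=\lambda_a$.

\smallskip
{\it The filtration $W_\bullet$ refines $E^\bullet$.} Let $a$ be the largest index with $i(a)=i$. By (\ref{cluster}), $W_a$ has the same rank and degree as $E^i$. We have
\[
\deg(W_a\cap E^i)+\deg(W_a+E^i)=2\deg E^i .
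\]
The points $({\rm rank},{\rm degree})$ of these two subsheaves lie on or below the Harder-Narasimhan polygon of $E$, and their midpoint is the vertex given by $E^i$. Hence both have the rank of $E^i$, and $W_a=E^i$. For a general $a$ with $i(a)=i$, the bundle $W_a/E^{i-1}$ is then a subbundle of slope $\mu^i$ of $E^i/E^{i-1}$. By Lemma \ref{category}, $Q_a\in\cA_{i(a)}$.

\smallskip
{\it The factors.} Among the non-zero subobjects of $Q_a$ with maximal $\mu_\e$, choose one of minimal length, and call it $T$. Then $T$ is $\e$-stable and $\mu_\e(T)\geq\lambda_a$. Lemma \ref{transfer} gives a non-zero map $T\to B_a$. By Proposition \ref{stable}, we have $\mu_\e(T)=\lambda_a$, and $T$ is mapped isomorphically onto a parallel subbundle of $B_a$. By Lemma \ref{transfer} again, $Q_a/T$ converges along a subsequence to the orthogonal complement of this subbundle. The complement is controlled and satisfies $N=\lambda_aD$, so we can repeat the argument.

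We find that $Q_a$ has a filtration whose quotients are $\e$-stable with $\mu_\e=\lambda_a$, and that $B_a$ is the orthogonal sum of these quotients. Hence $Q_a$ is $\e$-semistable. Since the $\lambda_a$ are strictly decreasing, we conclude that
\begin{equation}
W_a=F_a,\qquad B\cong\Gr_\e(E).
\end{equation}

\smallskip
{\it Uniqueness.} Let $B$ and $B'$ be two limit points, and let $T$ be one of the stable factors. Let $h$ and $h'$ be metrics on $T$ obtained from summands of $B$ and $B'$. The bundle $(T,h)\oplus(T,h')$ is controlled and satisfies $N=\mu_\e(T)D$. By Proposition \ref{stable}, the diagonal is parallel. So $h$ and $h'$ have the same Chern connection. The endomorphism $h^{-1}h'$ is then holomorphic, and it is a scalar because $T$ is $\e$-stable. Thus $B$ and $B'$ are unitarily equivalent. Since all limit points agree, the flow converges modulo gauge. This proves Theorem \ref{main2}(b).

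\smallskip
{\it Growth rates.} Let $v\in F_a\setminus F_{a-1}$. By Proposition \ref{filtration}, $\frac d{dt}\log|v|_{H(t)}^2\leq-\lambda_a+o(1)$. On the other hand, $|v|_{H(t)}^2$ is at least the squared norm of the image of $v$ in $Q_a$, whose logarithmic derivative is $-\lambda_a+o(1)$. This proves Theorem \ref{main2}(c).

\subsection{Convergence of the metrics}

If $H(t)$ converges smoothly, then $\sigma$ vanishes at the limit, and $E\cong\Gr_\e(E)$ is $\e$-polystable. Conversely, suppose that $E$ is $\e$-polystable. Then $B\cong E$ and $\lambda_1=\mu_\e(E)=0$, so $E$ carries a metric with $N=0$. By Lemma \ref{parts},
\begin{equation}\label{futaki}
\int\Tr(\xi N)=0
\end{equation}
for every metric on $E$ and every holomorphic endomorphism $\xi$.

We claim that $\|\sigma\|\leq C\|\na\sigma\|$ for large $t$. If not, there are times $t_j\to\infty$ at which $\tau_j=\sigma/\|\sigma\|$ satisfies $\|\na\tau_j\|\to0$. After gauge transformations and passing to a subsequence, $A(t_j)\to B$, and $\tau_j$ converges in $L^2$ to a parallel self-adjoint endomorphism $\tau$ of $B$ with $\|\tau\|=1$. The spaces of holomorphic endomorphisms of $A(t_j)$ and of $B$ have the same dimension, since all these bundles are isomorphic to $E$. Hence $\tau$ is a smooth limit of $A(t_j)$-holomorphic endomorphisms $\xi_j$. Dividing (\ref{futaki}) by $\|\sigma\|$ gives
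\[
\int\Tr\,\xi_j(D\tau_j+\tau_jD)=0 .
\]
In the limit $\int\Tr(\tau^2D)=0$, which contradicts $D>0$. This proves the claim.

Proposition \ref{monotone} now gives $\frac d{dt}\cE_\e\leq-c\,\cE_\e$ for large $t$, with $c>0$. So $\|\sigma\|$ decays exponentially, and by interpolation so does each $\sup|\na^q\sigma|$. Integrating the equations for $A$ and $g$, we see that $A(t)$, $g(t)$ and $g(t)^{-1}$ converge exponentially in $C^\infty$. The same is then true of $H(t)$, and its limit satisfies $N=0$. This completes the proof of Theorem \ref{main2}. Theorem \ref{main1} follows from it and (\ref{tan}). Q.E.D.

\subsection{Proof of Corollary \ref{cor}}

Only finitely many Chern characters occur among objects of the $\cA_i$ of rank at most $r$. In case (i), for large $k$, $\mu_\e$ orders these classes in the same way as their reduced Hilbert polynomials. A subsheaf of smaller slope cannot destabilize. A subsheaf of equal slope has Hilbert polynomial at most that of its saturation, and the saturation is a subobject by Lemma \ref{category}. Hence $\e$-stability and $\e$-semistability coincide with Gieseker stability and semistability for these objects. This proves (i).

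In case (ii), $\int_X\Tr\,\cZ_k\,\o^2$ is a positive multiple of $-\int_Xe^{-ik\o}{\rm ch}$. For large $k$, the phases order the same classes first by slope, and then by ${\rm ch}_2/\rk$. So $F_\bullet$ does not depend on $k$. By the saturation argument above, each $F_a/F_{a-1}$ is twisted Gieseker semistable, that is, semistable for this ordering with respect to all subsheaves. Such a sheaf, when $c_1\cdot[\o]>0$, is Bridgeland semistable for all large $k$ (see \cite[Proposition 14.2]{Br} for K3 surfaces, and \cite[\S5]{CLSY} and the references there in general). All the $F_a$ and their quotients lie in the tilted heart, and the phases of the quotients are strictly decreasing. Thus $F_\bullet$ is the Bridgeland Harder-Narasimhan filtration. Q.E.D.

\begin{thebibliography}{MMMS}
{\small
\bibitem[Br]{Br} T. Bridgeland, {\it Stability conditions on K3 surfaces}, Duke Math. J. 141 (2008).

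\bibitem[CJ]{CJ} Y.H. Chan and A. Jacob, {\it Singularity formation along the line bundle mean curvature flow}, Int. Math. Res. Not. (2025).

\bibitem[CLSY]{CLSY} T.C. Collins, J. Lo, Y. Shi and S.T. Yau, {\it Stability of the cotangent bundle on surfaces with ample canonical class}, arXiv:2610.04244.

\bibitem[CY]{CY} T.C. Collins and S.T. Yau, {\it Moment maps, nonlinear PDE, and stability in mirror symmetry}, arXiv:1811.04824.

\bibitem[CZ]{CZ} T.C. Collins and Y. Zhang, {\it The deformed Vortex equations and equivariant stability conditions}, arXiv:2607.17459.

\bibitem[Co]{Co} W.A. Coppel, {\it Dichotomies in stability theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[DW]{DW} G. Daskalopoulos and R. Wentworth, {\it Convergence properties of the Yang-Mills flow on K\"ahler surfaces}, J. Reine Angew. Math. 575 (2004).

\bibitem[De]{De} R. Delloque, {\it Perturbations of vector bundle whose curvature form solves a polynomial equation}, arXiv:2507.01534.

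\bibitem[DMS]{DMS} R. Dervan, J.B. McCarthy and L.M. Sektnan, {\it $Z$-critical connections and Bridgeland stability conditions}, arXiv:2012.10426.

\bibitem[D]{D} S.K. Donaldson, {\it Anti self-dual Yang-Mills connections over complex algebraic surfaces and stable vector bundles}, Proc. London Math. Soc. 50 (1985).

\bibitem[FYZ]{FYZ} J.X. Fu, S.T. Yau and D. Zhang, {\it A new flow solving the LYZ equation in K\"ahler geometry}, J. Differential Geom. 128 (2024).

\bibitem[HKKP]{HKKP} F. Haiden, L. Katzarkov, M. Kontsevich and P. Pandit, {\it Towards categorical K\"ahler geometry}, arXiv:2609.00978.

\bibitem[Ha]{Ha} R.S. Hamilton, {\it Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).

\bibitem[HJ]{HJ} X. Han and X. Jin, {\it Stability of line bundle mean curvature flow}, Trans. Amer. Math. Soc. 376 (2023).

\bibitem[J]{J} A. Jacob, {\it The Yang-Mills flow and the Atiyah-Bott formula on compact K\"ahler manifolds}, Amer. J. Math. 138 (2016).

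\bibitem[JY]{JY} A. Jacob and S.T. Yau, {\it A special Lagrangian type equation for holomorphic line bundles}, Math. Ann. 369 (2017).

\bibitem[Jo]{Jo} D. Joyce, {\it Conjectures on Bridgeland stability for Fukaya categories of Calabi-Yau manifolds, special Lagrangians, and Lagrangian mean curvature flow}, EMS Surv. Math. Sci. 2 (2015).

\bibitem[KS]{KS} J. Keller and C. Scarpa, {\it $Z$-critical equations for holomorphic vector bundles on K\"ahler surfaces}, arXiv:2405.03312.

\bibitem[La]{La} S.T. Lam, {\it Semistability and asymptotics of geometric flows}, arXiv:2606.09235.

\bibitem[L]{L} N.C. Leung, {\it Einstein type metrics and stability on vector bundles}, J. Differential Geom. 45 (1997).

\bibitem[LYZ]{LYZ} N.C. Leung, S.T. Yau and E. Zaslow, {\it From special Lagrangian to Hermitian-Yang-Mills via Fourier-Mukai transform}, Adv. Theor. Math. Phys. 4 (2000).

\bibitem[MMMS]{MMMS} M. Mari\~no, R. Minasian, G. Moore and A. Strominger, {\it Nonlinear instantons from supersymmetric $p$-branes}, J. High Energy Phys. (2000).

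\bibitem[PPZ]{PPZ} D.H. Phong, S. Picard and X. Zhang, {\it The Anomaly flow and the Fu-Yau equation}, Ann. PDE 4 (2018).

\bibitem[Ri]{Ri} C.M. Ringel, {\it Representations of $K$-species and bimodules}, J. Algebra 41 (1976).

\bibitem[Ru]{Ru} A. Rudakov, {\it Stability for an abelian category}, J. Algebra 197 (1997).

\bibitem[Si]{Si} B. Sibley, {\it Asymptotics of the Yang-Mills flow for holomorphic vector bundles over K\"ahler manifolds: the canonical structure of the limit}, J. Reine Angew. Math. 706 (2015).

\bibitem[SW]{SW} B. Sibley and R. Wentworth, {\it Analytic cycles, Bott-Chern forms, and singular sets for the Yang-Mills flow on K\"ahler manifolds}, Adv. Math. 279 (2015).

\bibitem[T]{T} R. Takahashi, {\it Tan-concavity property for Lagrangian phase operators and applications to the tangent Lagrangian phase flow}, Internat. J. Math. 31 (2020).

\bibitem[TY]{TY} R.P. Thomas and S.T. Yau, {\it Special Lagrangians, stable bundles and mean curvature flow}, Comm. Anal. Geom. 10 (2002).

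\bibitem[U]{U} K. Uhlenbeck, {\it Connections with $L^p$ bounds on curvature}, Comm. Math. Phys. 83 (1982).

\bibitem[UY]{UY} K. Uhlenbeck and S.T. Yau, {\it On the existence of Hermitian-Yang-Mills connections in stable vector bundles}, Comm. Pure Appl. Math. 39 (1986).
}
\end{thebibliography}

\end{document}
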